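\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\def\bE{\mathbb E}\def\bP{\mathbb P}\def\bQ{\mathbb Q}\def\bR{\mathbb R}\def\bZ{\mathbb Z}\def\bT{\mathbb T}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cJ{\mathcal J}\def\cP{\mathcal P}
\def\eps{\varepsilon}\def\lb{\bar\ell}\def\Id{\mathbf 1}

\begin{document}
\title[Circle coverings beyond lacunarity]{Circle coverings beyond lacunarity: Shepp's criterion and the critical gap exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider coverings of the circle by arcs centered at $\{q_nx\}$, where $(q_n)$ is a real sequence with $q_{n+1}/q_n\ge1+n^{-\alpha}$.

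First, for every $\alpha<1$ and Lebesgue-a.e.\ $x$, we show that Shepp's condition on the lengths is necessary and sufficient for covering. For every measure with polynomial Fourier decay, the lengths $c/n$ cover whenever $c>1$. Hauke, Shubin, Stefanescu and Zafeiropoulos had proved covering for lacunary sequences and large $c$.

Second, we show that the exponent $1$ is critical. There is an increasing integer sequence satisfying the gap condition for every $\alpha>1$ such that, for a.e.\ $x$, the lengths $C/n$ do not cover for any $C$.

The proofs combine gcd sums, the geometry of numbers, a sieve, and a comparison with Poisson coverings.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Random covering}
Let $\ell_1\ge\ell_2\ge\dots>0$ and $L_n=\ell_1+\dots+\ell_n$. We say that a sequence of open arcs \emph{covers} $\bT=\bR/\bZ$ if every point lies in infinitely many of them. Dvoretzky \cite{Dv} asked when arcs of lengths $\ell_n$ with independent uniform centers cover almost surely. After work of Billard, Kahane and others (see \cite{Ka}), Shepp \cite{Sh} proved that they do so exactly when
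\begin{equation}\label{shepp}
\sum_{n\ge1}n^{-2}e^{L_n}=\infty.
\end{equation}
For recent extensions to other measures and to higher dimensions, see \cite{AM,Zh}.

\subsection*{Metric covering}
Now take the centers $\{q_nx\}$, where $(q_n)$ is a fixed sequence of positive reals and only $x$ is random. We use the Erd\H os gap condition
\begin{equation}\label{gap}
q_{n+1}/q_n\ge1+n^{-\alpha}\qquad\text{for all large }n,
\end{equation}
and probability measures $\mu$ on $[0,1]$ with
\begin{equation}\label{decay}
\widehat\mu(\xi)\ll(1+|\xi|)^{-\eta}\qquad\text{for some }\eta>0.
\end{equation}

Hauke, Shubin, Stefanescu and Zafeiropoulos \cite[Theorem 1.1]{HSSZ} proved that if $q_{n+1}/q_n\ge r>1$, then arcs of radius $C/n$ cover for $\mu$-a.e.\ $x$, where $C=4000(\lfloor\log10/\log r\rfloor+1)$. Under \eqref{gap} with $\alpha<1$, they proved that radii $c/n$ with small $c$ fail to cover for Lebesgue-a.e.\ $x$ \cite[Theorem 1.2]{HSSZ}. In a related direction, Peres and Yang \cite{PY1,PY2} showed that the maximal gap between the first $N$ lacunary dilates is almost surely asymptotic to $(\log N)/N$.

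Our first result gives the exact covering criterion throughout the range $\alpha<1$, which includes sequences as slow as $\exp(n^\eps)$.

\begin{thm}\label{thm1}
Let $(q_n)$ satisfy \eqref{gap} for some $\alpha<1$. If \eqref{shepp} holds, the arcs of lengths $\ell_n$ centered at $\{q_nx\}$ cover $\bT$ for Lebesgue-a.e.\ $x$. If \eqref{shepp} fails, they fail to cover for Lebesgue-a.e.\ $x$.
\end{thm}

Thus the lengths $c/n$ cover if and only if $c\ge1$. The same constant works for general measures, apart from the endpoint.

\begin{thm}\label{thm2}
Let $(q_n)$ satisfy \eqref{gap} for some $\alpha<1$, let $\mu$ satisfy \eqref{decay}, and let $c>1$. Then for $\mu$-a.e.\ $x$ and every $\delta\in\bR$,
\[
\|q_nx-\delta\|<\frac c{2n}\qquad\text{for infinitely many }n.
\]
\end{thm}

For $q_n=n$ and irrational $x$, the lengths $C/n$ cover by a classical theorem of Khintchine. One might therefore expect the covering theorem of \cite{HSSZ} to hold for every increasing integer sequence. This is false, and it fails as soon as $\alpha>1$.

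\begin{thm}\label{thm3}
There is an increasing sequence of positive integers $(q_n)$, satisfying \eqref{gap} for every $\alpha>1$, such that for Lebesgue-a.e.\ $x$ there exists $\delta$ with
\[
\|q_nx-\delta\|\ge\frac{(\log\log n)^{1/2}}n\qquad\text{for all large }n.
\]
\end{thm}

\begin{remark*}
We do not settle the case $\alpha=1$, which contains the sequence $n^2$ of \cite[Problem 1]{HSSZ}. Nor do we prove the full criterion \eqref{shepp} for singular measures.
\end{remark*}

\subsection*{Structure of the paper}
For a lacunary sequence, every point is hit at a rate comparable to the independent one. Under \eqref{gap} this is no longer so. A stretch of the sequence may look like $Q/a$, $A<a\le2A$, and then its hits near $0$ mostly coincide, as in Erd\H os's multiplication table problem. Most of our work concerns such exceptional points.

Section \ref{s2} sets up blocks and bounds the resonances inside them. Section \ref{s3} shows that the exceptional points lie near a few deterministic lines in the $(x,\delta)$-plane, and Section \ref{s4} covers these lines by a sieve. Section \ref{s5} proves Theorem \ref{thm2} and the first half of Theorem \ref{thm1}. Section \ref{s6} proves the second half, and Section \ref{s7} proves Theorem \ref{thm3}.

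Blocks separated by buffers are used in \cite{HSSZ,PY1}. Compensated survival weights, the separate treatment of resonances with large and small residual, and the insertion of an extra frequency between blocks appear, for lacunary sequences, in \cite{PY2}. Section \ref{s5} combines Lindeberg's replacement method with Kahane's treatment of Poisson coverings \cite{Ka2}. Section \ref{s6} is a truncated form of Billard's second moment method. The construction in Section \ref{s7} starts from the overlap phenomenon of Duffin and Schaeffer \cite{DS}.

\subsection*{Notation}
Logarithms are natural, $\lambda$ is Lebesgue measure, and $\lambda_I$ is the uniform probability on an interval $I$. The letter $p$ denotes a prime, $\Omega$ counts prime factors with multiplicity, and $\tau_t$ is the $t$-fold divisor function. The \emph{mass} of a family of arcs is the sum of their lengths.

\section{Blocks and resonances}\label{s2}

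In Sections \ref{s2}--\ref{s6} we assume, as we may, that $0<\alpha,\eta<1$, and we put $\kappa=(1-\alpha)/10$. In Sections \ref{s2}--\ref{s4} the lengths are any numbers with $0\le\ell_m\le3(\log m)/m$, not necessarily monotone.

\subsection*{Setup}
For a large power of two $N$, \emph{level $N$} consists of the indices in $[N,2N)$. On this level put
\[
H=\lfloor N^{1-\kappa}\rfloor,\qquad \lb=(\log N)^2/N.
\]
Cut the level into intervals of length $\asymp N^{1-3\kappa}$, and discard the first $\lceil N^{1-5\kappa}\rceil$ indices of each. What remains of an interval is a \emph{block} $B$. Let $\sigma_B$ be the power of two with $e^{N^\kappa}\le\sigma_B\min_{m\in B}q_m<2e^{N^\kappa}$. By \eqref{gap},
\begin{equation}\label{sep}
\sigma_B\max(1,q_m)\le\exp(-N^{5\kappa}/5)\qquad\text{for $m$ in any earlier block or level.}
\end{equation}

A \emph{pair} is an ordered pair $(m,n)$ of distinct indices from one block $B$. It is an \emph{edge} if $|vq_m-uq_n|\le N^{10}/\sigma_B$ for some coprime $1\le u,v\le H$. Then
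\begin{equation}\label{label}
q_m/q_n=(u/v)\big(1+O(e^{-N^\kappa/2})\big),
\end{equation}
so the \emph{label} $u/v$ is unique, and it differs from $1$ by \eqref{gap}. For this edge $e$ put
\[
h_e=\max(u,v),\qquad w_e=v-u\ne0,\qquad \xi_e=vq_m-uq_n.
\]

\begin{lemma}\label{model}
After discarding at most $N^{1-\kappa/2}$ further indices of level $N$, we can attach distinct positive rationals $s_m$ to the remaining ones so that each edge $(m,n)$ has label $s_m/s_n$.
\end{lemma}

\begin{proof}
We use the standard ball-growing argument. Pick a vertex of the graph of edges. Take the least $R$ for which the sphere of radius $R+1$ has at most $N^{-\kappa/2}$ times as many vertices as the ball of radius $R$; then $R\ll N^{\kappa/2}\log N$. Keep the ball, discard the sphere, and repeat on the rest of the graph. No edge joins two different balls.

In a ball, let $s_m$ be the product of the labels on a shortest path from $m$ to the center. For an edge $(m,n)$, the fraction $vs_m/(us_n)$ has denominator at most $H^{2R+1}$ and equals $1+O(Re^{-N^\kappa/2})$, so it equals $1$. If $s_m=s_n$, then $q_m/q_n=1+O(Re^{-N^\kappa/2})$, so $m=n$. Finally, rescale the balls to make all the $s_m$ distinct.
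\end{proof}

From now on, blocks contain only the retained indices. The discarded arcs have finite total mass.

\subsection*{A gcd-sum bound}
For a set $\cE$ of edges, let $r(u/v)$ be the number with label $u/v$, and put $\|\cE\|^2=\sum r(u/v)^2$. The next proof is in the spirit of the moment approach to gcd sums in \cite{LR}.

\begin{lemma}\label{gcd}
Let $\cE$ be a set of edges, closed under reversal, inside a set $V$ of indices of one level. For every even $t$,
\[
\|\cE\|^2\le|V|^{2+2/t}\max_{r(u/v)>0}\tau_t(uv).
\]
\end{lemma}

\begin{proof}
The symmetric matrix $\mathsf M=(r(s_m/s_n))_{m,n\in V}$ satisfies $\|\cE\|^2\le\sum\mathsf M_{mn}\le|V|(\operatorname{tr}\mathsf M^t)^{1/t}$. Since the $s_m$ are distinct,
\[
\operatorname{tr}\mathsf M^t\le|V|\sum_{\substack{u_1\cdots u_t=v_1\cdots v_t\\(u_i,v_i)=1}}\ \prod_ir(u_i/v_i).
\]
Every solution can be written as $u_i=\prod_{j\ne i}a_{ij}$, $v_j=\prod_{i\ne j}a_{ij}$ with positive integers $a_{ij}$. Each $a_{ij}$ occurs in exactly two factors of the product. Applying Cauchy--Schwarz in one variable after another bounds the sum by $(\sum r(u/v)^2\tau_t(uv))^{t/2}$, and the lemma follows.
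\end{proof}

The divisor bound, followed by Cauchy--Schwarz in dyadic ranges of $h_e$, gives
\begin{equation}\label{gcd2}
\|\cE\|\le|V|N^{o(1)},\qquad\sum_{e\in\cE}1/h_e\le|V|N^{o(1)}.
\end{equation}

\subsection*{Overlaps}

\begin{lemma}\label{overlap}
Let $(m,n)$ be a pair in $B$, let $|I|\ge\sigma_B$, and let $a,a'\le\lb$. Put
\[
P=\lambda_I\{x:\|q_mx-\delta\|\le a,\ \|q_nx-\delta'\|\le a'\}.
\]
If $(m,n)$ is not an edge, then $P\ll H^{-2}$. If it is an edge $e$ with label $u/v$, then
\begin{equation}\label{ov}
P\le\min\Big(\frac{2a}u,\frac{2a'}v\Big)\,\lambda_I\{x:\|\xi_ex-v\delta+u\delta'\|\le3h_e\lb\}+O(N^{-10}).
\end{equation}
The last measure is $O(h_e\lb/\rho)$ if $\|\xi_ex-v\delta+u\delta'\|>\rho\ge6h_e\lb$ at some point of $I$.
\end{lemma}

\begin{proof}
For a non-edge, majorize both indicators by $O(1/H)$ times the Fej\'er kernel of order $H$. Every non-constant term of the product has frequency at least $N^{10}/\sigma_B$ in modulus, which gives the first claim.

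For an edge, cut $I$, up to negligible end pieces, into intervals of length $u/q_m$ that each contain $u$ components of $\{\|q_mx-\delta\|\le a\}$. By \eqref{label}, the values of $q_nx$ on two of these components differ by $iv/u+o(1/u)$ with $0<|i|<u$. Since $\lb=o(1/u)$, at most one component contributes to $P$. If one does, then $\|\xi_ex-v\delta+u\delta'\|\le2h_e\lb$ at some point of the short interval, and hence $\le3h_e\lb$ throughout it. This proves \eqref{ov} with $2a/u$, and the other bound is symmetric.

For the last claim, if the measure is nonzero then $\xi_ex$ sweeps an interval of length at least $\rho/2$.
\end{proof}

For a set $\cE$ of pairs define
\[
Z_\cE(x,\delta)=\sum_{(m,n)\in\cE}\lambda_{[x-\sigma_B,x+\sigma_B]}\{x':\|q_mx'-\delta\|\le\lb,\ \|q_nx'-\delta\|\le\lb\},
\]
where $B$ and $\lb$ are those of the pair. Write $Z_N$ when $\cE$ consists of all pairs of level $N$. By Lemma \ref{overlap} and \eqref{gcd2},
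\begin{equation}\label{Zsize}
\text{the non-edges contribute $O(N^{-\kappa})$ to $Z_N$, and each block at most $N^{-3\kappa+o(1)}$.}
\end{equation}
Finally, a Fej\'er majorant and \eqref{decay} give, uniformly in $\beta$,
\begin{equation}\label{mu}
\mu\{x:\|\xi x-\beta\|\le\rho\}\ll\rho+(\rho/|\xi|)^\eta.
\end{equation}

\section{Locating the exceptional points}\label{s3}

A \emph{line} is a function $\gamma(x)=cx+\beta$. It is \emph{rational with denominator $b$} if $\beta$ is a reduced fraction $a/b$; the slope $c$ is any real number.

\begin{prop}\label{structure}
There is $C_0=C_0(\alpha,\eta)\ge1$ with the following property. Let $N$ be large, let $(\log N)^{10}\le\Gamma\le N^{1/C_0}$, and let $\cE$ be a set of edges of level $N$ with $\|\cE\|^2\le\Gamma N^2$. Then there are at most $\Gamma^{C_0}$ rational lines with denominators at most $\Gamma^{C_0}$, and a set $X$ with $\mu(X)\le1/\Gamma$, such that
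\[
x\notin X,\ \ Z_\cE(x,\delta)>1/\Gamma\quad\Longrightarrow\quad\|\delta-\gamma(x)\|\le\Gamma^{C_0}/N\ \text{ for one of these lines }\gamma.
\]
\end{prop}

\begin{proof}
\emph{Step 1: active edges.} For dyadic $U$ let $\cE_U$ consist of the edges with $U\le h_e<2U$, and put $\rho=\Gamma^3U/N\le\Gamma^3N^{-\kappa}$. Call $e\in\cE_U$ \emph{active} at $(x,\delta)$ if $\|\xi_ex-w_e\delta\|\le\rho$. Let $g(w)$ count the $e\in\cE_U$ with $w_e=w$. By Cauchy--Schwarz,
\[
|\cE_U|\le2\Gamma^{1/2}NU,\qquad\sum_wg(w)^2\le2\Gamma N^2U.
\]
By Lemma \ref{overlap}, the inactive edges contribute $\ll(\log N)^5\Gamma^{-5/2}\le\Gamma^{-2}$ to $Z_\cE$. So if $Z_\cE>1/\Gamma$, some $\cE_U$ has at least $3NU\Gamma^{-2}$ active edges. It suffices to treat each $U$ separately.

Remove the edges with $g(w_e)>2\Gamma^3N$ and those with $|w_e|\le U\Gamma^{-6}$. Each kind numbers at most $NU\Gamma^{-2}$, and we may assume that at least $NU\Gamma^{-2}$ edges remain. A uniformly random remaining edge takes any given value of $w_e$ with probability at most $2\Gamma^5/U$. At the points $(x,\delta)$ under consideration, it is active with probability at least $\Gamma^{-3}$.

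\emph{Step 2: generic tuples.} Put $\varsigma=N^{-\kappa/2}$ and $t=\lceil4/\kappa\rceil+1$. Choose $t$ independent random edges, and let $\mathbf w,\boldsymbol\xi$ be the vectors of their $w_e$ and $\xi_e$. Call $\mathbf w$ \emph{generic} if every integer vector within $\varsigma$ of $\bR\mathbf w$ lies on $\bR\mathbf w$.

Suppose $\mathbf w$ is not generic, and that $|w_1|$, say, is its largest coordinate in modulus. Then for some residue $z$ modulo $w_1$, the numbers $\|zw_i/w_1\|$ are at most $2\varsigma$ and not all zero. The reduced denominator of $z/w_1$ is therefore at least $1/(2\varsigma)$, so given $z$ and $w_1$, each other $w_i$ has $O(\varsigma U)$ possible values. Hence there are $\ll U^2(\varsigma U)^{t-1}\le U^t/N$ non-generic vectors, of total probability $O(\Gamma^{5t}/N)$.

For generic $\mathbf w$, the projection of $\bZ^t$ to $\mathbf w^\perp$ has no nonzero vector shorter than $\varsigma$. Its dual lattice is $\bZ^t\cap\mathbf w^\perp$. By Mahler's transference theorem and reduction theory \cite{Ca}, the latter has a basis with $|\mathbf a_i|\ll1/\varsigma$ and with $\prod|\mathbf a_i|$ comparable to the determinant. One basis vector $\mathbf a$ thus satisfies $|\mathbf a\cdot\boldsymbol\xi|\gg|\mathbf a|\zeta$, where $\zeta=\operatorname{dist}(\boldsymbol\xi,\bR\mathbf w)$. If all $t$ edges are active at $(x,\delta)$, then
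\begin{equation}\label{rel}
\|(\mathbf a\cdot\boldsymbol\xi)x\|\le t|\mathbf a|\rho.
\end{equation}
If $\zeta>\rho\Gamma^{4t/\eta}$, then by \eqref{mu} this condition on $x$ has measure $\ll\rho/\varsigma+(\rho/\zeta)^\eta\ll\Gamma^{-4t}$. By Markov's inequality, for $x$ outside a set of measure $O(\Gamma^{-t})$, the generic tuples with $\zeta>\rho\Gamma^{4t/\eta}$ that satisfy \eqref{rel} have probability at most $\Gamma^{-3t}/4$. Let $X$ be the union of these sets over $U$.

\emph{Step 3: the slope.} Let $x\notin X$. With probability at least $\Gamma^{-3t}/2$, all $t$ edges are active and $\zeta\le\rho\Gamma^{4t/\eta}$. Their slopes $\xi_e/w_e$ then agree up to $\Gamma^{O(1)}/N$. Fixing the first edge suitably and using the pigeonhole principle, we find $c\in N^{-1}\bZ$ such that, with probability at least $\Gamma^{-O(1)}$, a random edge is active and has $|\xi_e/w_e-c|\le1/N$. The second requirement alone confines $c$ to a set of size $\Gamma^{O(1)}$ that does not depend on $(x,\delta)$.

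\emph{Step 4: the intercept.} This is Vinogradov's classical argument. Put $\theta=\delta-cx$. By Step 3, $\|w\theta\|\le2\rho$ for at least $\Gamma^{-O(1)}U$ integers $1\le w\le2U$. Write $\theta=a/b+\theta'$ with $(a,b)=1$, $b\le4U$ and $|\theta'|\le1/(4bU)$. These $w$ satisfy $\|wa/b\|\le4\rho$, so their number is $O(U\rho+U/b)$. Hence $b\le\Gamma^{O(1)}$. Then $4\rho<1/b$, so each such $w$ is a multiple of $b$ and has $|w\theta'|\le2\rho$. The largest one gives $|\theta'|\le\Gamma^{O(1)}/N$.
\end{proof}

\section{Covering the exceptional points}\label{s4}

In this section $k=\log N$, and all blocks have levels $M\in[N^\theta,N]$ for a fixed $\theta>0$.

\subsection*{An exponential bound}
Let $\cJ$ be a family of blocks and $\gamma(x)=cx+\beta$ a line. Call $\gamma$ \emph{slow} for $\cJ$ if $|c|\le1/\sigma_{B^*}$ for a block $B^*$ preceding $\cJ$. Call it \emph{fast} if $|c|>1/\sigma_{B^*}$ for a block $B^*$ following $\cJ$.

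A \emph{sieve} is a function $\nu:\bZ\to\{0,1\}$ such that $\nu(J)$ depends only on which of the numbers $p,p^2$ with $p\le N$ divide $J$. Given sieves $\nu_m$ and a reduced fraction $a/b$, let $d_m$ be the density of $\{i:\nu_m(bi+a)=1\}$, and put
\[
f_m(x)=\sum_{i\in\bZ}\nu_m(bi+a)\,\phi_m\big(q_mx-\gamma(x)-i\big),\qquad\phi_m(y)=\min\big(1,N^{10}(\ell_m/2-|y|)_+\big).
\]

\begin{lemma}\label{exp}
Let $\gamma$ be slow for $\cJ$. Suppose that $f_mf_n=0$ on $[-1,2]$ for every pair from $\cJ$ outside a set $\cE$. Then
\[
\mu\{x:\text{the arcs of $\cJ$ miss }\gamma(x),\ Z_\cE(x,\gamma(x))\le2\}\ll\exp\Big(-\sum_{B\in\cJ}\sum_{m\in B}d_m\ell_m\Big).
\]
The same holds for a fast line if all $\nu_m=1$ and $\cE$ consists of all pairs from $\cJ$.
\end{lemma}

\begin{proof}
Write $R$ for quantities $\exp(O(k^2))$, and $\bE_BF(x)$ for the average of $F$ over $[x-\sigma_B,x+\sigma_B]$. Trigonometric polynomials may have real frequencies, and $\|\cdot\|_A$ is the sum of the moduli of their coefficients.

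\emph{Approximation.} Let $z(J)$ count the numbers $p,p^2$ with $p\le N$ that divide $J$. Expand $\nu_m$ as a multilinear polynomial in the indicators of these divisibilities. Its coefficients of degree $j$ have modulus at most $2^j$. Let $\tilde\nu_m$ be the part of degree less than $s=\lceil100k\rceil$. Then
\[
|\nu_m-\tilde\nu_m|^2\le16^s\binom zs^2\le0.16^s\,121^z.
\]
The mean value of $121^{z(bi+a)}$ is $k^{O(1)}$, so the middle expression has mean $O(N^{-100})$. Both it and $\tilde\nu_m$ are combinations of indicators of sets $d\bZ$ with $d\le R$, with coefficients of total modulus at most $R$. Their averages over any $e^{M^\kappa}$ or more consecutive $i$ therefore equal their mean values up to $Re^{-M^\kappa}$.

Let $B\in\cJ$ have level $M$, and put $W=\sum_{m\in B}f_m$. Since $\gamma$ is slow, \eqref{sep} and the preceding estimates give
\[
\bE_BW=\sum_{m\in B}d_m\ell_m+O(N^{-5}),\qquad\bE_BW^2(x)\le\bE_BW(x)+Z_{\cE\cap B^2}(x,\gamma(x)).
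\]
Replace $\nu_m$ by $\tilde\nu_m$ in $W$. Each $d$ then contributes a $d$-periodic Lipschitz function of $q_mx-\gamma(x)$, which we replace by a Fej\'er mean of order $R$. We obtain a real trigonometric polynomial $\tilde W$ with $\|\tilde W\|_A\le R$ and frequencies at most $R\max_Bq_m$. It satisfies $\bE_B|W-\tilde W|^2\le N^{-10}$, and $|\tilde W(x)|\le N^{-5}$ whenever the arcs of $B$ miss $\gamma(x)$.

\emph{Compensation.} Put $Y=2\tilde W-\tilde W^2$, $h=\bE_BY$ and $\epsilon=M^{-5\kappa/2}$. By \eqref{Zsize}, $|h|\le\epsilon$ and $\bE_B\tilde W^2\le\epsilon$. Hence
\begin{equation}\label{FB}
0\le F_B:=(1-\tilde W)^2(1+h)\le1-Y+h+\epsilon^{3/2}+2\epsilon^{1/2}\tilde W^2.
\end{equation}
Let $G\ge0$ be the product of the $F_{B'}$ over the earlier blocks of $\cJ$, so that $\|G\|_A\le\exp(O(M^{3\kappa}k^2))$. If $\|F\|_A\le R$, then
\[
\int GF\,d\mu=\int G\,\bE_BF\,d\mu+O(e^{-M^{4\kappa}}).
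\]
Indeed, replacing $GF$ by $\bE_B(GF)$ costs
$\ll\|GF\|_A\sup_\xi\min(1,|\xi|\sigma_B)|\widehat\mu(\xi)|\ll\|GF\|_A\sigma_B^\eta$,
and by \eqref{sep} $G$ varies by at most $\exp(-M^{5\kappa}/6)$ over the averaging interval.

Taking $F=Y$ and $F=\tilde W^2$ in \eqref{FB} gives $\int GF_B\,d\mu\le(1+3\epsilon^{3/2})\int G\,d\mu+O(e^{-M^{4\kappa}})$. Level $M$ has $O(M^{3\kappa})$ blocks, so $\int\prod_BF_B\,d\mu\ll1$. On the event in the lemma, $\prod_BF_B\gg\exp(\sum d_m\ell_m)$. This proves the slow case.

\emph{Fast lines.} Carry out the construction for the constant line $\delta$, with all $\nu_m=1$. The product is a trigonometric polynomial $G(x,\delta)$, $1$-periodic in $\delta$, with $\int G(x,\delta)\,d\mu(x)\ll1$ for every $\delta$. Substitute $\delta=\gamma(x)$. Each term involving $\delta$ acquires a frequency of modulus at least $|c|/2$. Thus $\int G(x,\gamma(x))\,d\mu$ differs from $\iint G\,d\mu\,d\delta$ by $O(\|G\|_A|c|^{-\eta})=o(1)$, and we conclude as before.
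\end{proof}

\subsection*{The sieve}
Sifting out all primes up to $N$ leaves a density of order $1/k$, which is just too small. The next lemma gains a factor $(\log k)^3$.

\begin{lemma}\label{select}
Let $b\le N$. Suppose that the nonzero lengths in the blocks of level $M$ lie within a factor $k^4$ of each other. Then there are sets $\cG_m$ of squarefree integers in $[1,N]$, coprime to $b$, such that the numbers $s_m/g$ with $g\in\cG_m$ are all distinct and
\[
\sum_m\ell_m\sum_{g\in\cG_m}\frac1g\gg(\log k)^3\sum_m\ell_m.
\]
\end{lemma}

\begin{proof}
Let $f>0$ be a function on a set $S$ of $N^{O(1)}$ positive rationals, with $\max f\le e^\Delta\min f$ and $\Delta\ge1$. Fix $\vartheta<\vartheta'<1$ with $\Delta\le k^{2\vartheta-1}$, and let $\cP$ be the set of $p\nmid b$ with $k^\vartheta\le\log p\le k^{\vartheta'}$. Give $(s,p)\in S\times\cP$ the weight $f(s)/p$. The total weight is $\asymp f(S)\log k$. We claim that a subset with distinct quotients $s/p$ carries a positive proportion of it.

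Split $\cP$ into bins $\cP_l=\{p\in\cP:l\Delta\le\log p<(l+1)\Delta\}$, each with reciprocal sum $O(\Delta k^{-\vartheta})$. Let $[s]_l$ be the class of all $s'\in S$ such that $s'/s$ is composed of primes in $\cP_l$. Choose $s$ at random with probability proportional to $f$. The chain rule for entropy (Han's inequality) gives
\[
\sum_l\bE\log\frac{f([s]_l)}{f(s)}\le\log|S|\ll k.
\]
So on average there are $O(k^{1-\vartheta})$ values of $l$ with $f([s]_l)>e^{k^\vartheta/2}f(s)$. For these $l$, delete all $(s,p)$ with $p\in\cP_l$. This costs weight $O(f(S))$.

Now at most $e^{k^\vartheta/2}$ elements of each class $[s]_l$ still use the bin $\cP_l$. If $s/p=s'/p'$ with distinct $p,p'\in\cP_l$, then $s'\in[s]_l$, and $s,s'$ determine $p$. Deleting all such coincidences costs at most $ke^{-k^\vartheta/2}f(S)$. Each quotient then arises at most once per bin, with weight between $e^{-(l+2)\Delta}\max f$ and $e^{-l\Delta}\max f$ in bin $l$. Its heaviest representation therefore carries a positive proportion of its weight. Keeping only that one proves the claim.

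Start with $f(s_m)=\ell_m$ and apply the claim three times, each time passing to the quotients with their weights. Take $(\vartheta,\vartheta')=(0.55,0.6)$, $(0.81,0.82)$, $(0.92,0.93)$, with $\Delta=4\log k$, $2k^{0.6}$, $2k^{0.82}$ respectively. Let $\cG_m$ consist of the products of three primes that are retained for $s_m$.
\end{proof}

\begin{prop}\label{lines}
Let $\eps=\kappa\eta/40$. Suppose that the arcs in the blocks of levels in $[N^{1/5},N]$ have mass at least $k/4$. Take at most $N^\eps$ rational lines $\gamma$ with denominators at most $N^\eps$. Then, for $x$ outside a set of $\mu$-measure $O(e^{-(\log k)^2})$, the union of these arcs contains every point within $N^{\eps-1}$ of one of the $\gamma(x)$.
\end{prop}

\begin{proof}
Delete the arcs of level $M$ shorter than $1/(Mk)$; their total mass is $O(1)$. We apply Lemma \ref{exp} to the concentric \emph{half-arcs} of lengths $\ell_m/2$. Split the blocks, in order, into $\cJ_1$, a single block $B^*$, $\cJ_2$ and $\cJ_3$, so that the half-arcs of each $\cJ_i$ have mass at least $k/30$. Every line is either fast for $\cJ_1$, or slow for $\cJ_2$ and $\cJ_3$.

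Call $cx+\beta$, together with a reduced fraction $a/b$, \emph{admissible} at level $M$ if $b\le M^{\kappa/4}$ and $|\beta-a/b|\le M^{\kappa/4-1}$. For such a line, call an edge \emph{homogeneous} if $|\xi_e-w_ec|\le1/(10b)$. By \eqref{gcd2}--\eqref{mu}, the other pairs of level $M$ contribute $O(M^{-\kappa\eta/2})$ to $\int Z_M(x,\gamma(x))\,d\mu$. Outside a set of measure $O(N^{-4\eps})$, their total contribution from the admissible levels is thus at most $1$.

Let $(m,n)$ be homogeneous with label $u/v$. Suppose that $f_m(x)f_n(x)\ne0$ for some $x\in[-1,2]$, and let $J_m,J_n$ be the corresponding integers $bi+a$. By admissibility, $vJ_m-uJ_n=b(\xi_e-w_ec)x+o(1)$. This integer has modulus less than $1$, so
\begin{equation}\label{hom}
vJ_m=uJ_n.
\end{equation}
Let $\cE_M$ be the set of edges of level $M$ with $\Omega(uv)\le20\log k$. We record three estimates, for lines admissible at the levels concerned.

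(a) \emph{A fast line is missed by the half-arcs of $\cJ_1$ with probability $O(N^{-4\eps})$.} Indeed, no edge of $\cJ_1$ is homogeneous, and Lemma \ref{exp} applies.

(b) \emph{A slow line is missed by the half-arcs of $\cJ_2$ with probability $O(e^{-c_1(\log k)^3})$, for some $c_1>0$.} Let $\nu_m(J)=1$ when the part of $J\neq0$ composed of primes up to $N$ lies in the set $\cG_m$ of Lemma \ref{select}. Then $d_m\gg k^{-1}\sum_{g\in\cG_m}1/g$. Since $u,v\le N$, relation \eqref{hom} would give $s_m/g=s_n/g'$ with $g\in\cG_m$ and $g'\in\cG_n$, which is impossible. So the homogeneous edges may be left out of $\cE$ in Lemma \ref{exp}.

(c) \emph{A slow line is missed by the half-arcs of $\cJ_3$, while $\sum_MZ_{\cE_M}(x,\gamma(x))\le1$, with probability $O(N^{-4\eps})$.} Here $M$ runs over the levels of $\cJ_3$. Let $\nu_m(J)=1$ when $J$ is divisible by at most $10\log k$ primes $p\le N$, and by none of their squares. By Markov's inequality, $d_m\ge6/\pi^2-1/10-o(1)\ge1/2$. Now \eqref{hom} gives $u\mid J_m$ and $v\mid J_n$, so the edge lies in $\cE_M$. Apply Lemma \ref{exp}.

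Lemma \ref{gcd} with $t=2\lceil k\rceil$ gives $\|\cE_M\|^2\le\Gamma M^2$, where $\Gamma=e^{21(\log k)^2}$. For each level $M$ of $\cJ_3$, apply Proposition \ref{structure} to $\cE_M$. Translate the resulting lines by the multiples of $1/(10Mk)$ of modulus at most $\Gamma^{C_0}/M$. This gives $e^{O((\log k)^2)}$ lines, all admissible on $\cJ_1\cup\cJ_2$. By (a) and (b), outside a set of measure $O(e^{-(\log k)^2})$, every point $\delta$ with $\sum_MZ_{\cE_M}(x,\delta)>1$ lies within $\ell_m/10$ of some half-arc $m$.

Finally, translate the given lines by the multiples of $1/(10Nk)$ of modulus at most $N^{\eps-1}$. This gives at most $N^{3\eps}$ lines, admissible at all levels. By (a), (c) and the previous paragraph, outside a further set of measure $O(N^{-\eps})$, each of their values lies within $\ell_m/10$ of some half-arc $m$. The points in the statement then lie within $\ell_m/5$ of a half-arc, and so inside a full arc.
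\end{proof}

\section{The covering case}\label{s5}

Put $\eps_1=\eps/C_0$. By \eqref{gcd2}, Proposition \ref{structure} applies to all edges of level $N$ with $\Gamma=N^{\eps_1}$, and Proposition \ref{lines} applies to the resulting lines.

\subsection*{Proof of Theorem \ref{thm2}}
Choose $1<c'<c$ and $\theta>0$ with $c'(1-\theta)>1$, and take $\ell_m=c'/m$. Apply the two propositions at each level $M\in[N^\theta,N]$. With probability $1-o(1)$, every $\delta$ with $Z_M(x,\delta)>2M^{-\eps_1}$ for one of these $M$ lies in an arc with index in $[N^{\theta/5},2N)$.

Now apply Lemma \ref{exp}, with $\nu_m=1$, to $\lceil N\log N\rceil$ equally spaced constant lines. The probability that one of them is missed while $\sum_MZ_M\le2$ is $O(N^{1-c'(1-\theta)}\log N)=o(1)$. So with probability $1-o(1)$, the arcs of lengths $c/m$ with $N^{\theta/5}\le m<2N$ have union $\bT$. Let $N\to\infty$. \qed

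\subsection*{Filtration}
From here on $\mu=\lambda$. List the blocks beyond some large level as $B_1,B_2,\dots$, and put $a_j=\sum_{m\in B_j}\ell_m$ and $S_j=a_1+\dots+a_{j-1}$. Let $\cF_j$ be generated by the dyadic intervals of length $\sigma_{B_j}$, and let $\bP_j$ be conditional probability given $\cF_j$.

For $m\in B_j$, move the center $q_mx$ to its value at the left endpoint of the atom of $\cF_{j+1}$ containing $x$. By \eqref{sep} it moves by less than $m^{-20}$. Changing $\ell_m$ by $2m^{-20}$ does not affect \eqref{shepp}, so in this section and the next we may work with the moved arcs $A_m$. They are $\cF_{j+1}$-measurable, and the center of $A_m$ falls in a given arc $J$ with $\bP_j$-probability $|J|+O(m^{-20})$.

\subsection*{Proof of Theorem \ref{thm1}, sufficiency: normalization}
Assume \eqref{shepp}. By shortening arcs and giving up monotonicity, we can keep \eqref{shepp} and arrange that
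\begin{equation}\label{norm}
\ell_n\le2(\log n)/n,\qquad L_n\le\log n.
\end{equation}
Note that \eqref{shepp} holds whenever $L_n\ge\log n-O(1)$ infinitely often. If $\ell_T>2(\log T)/T$ for infinitely many $T$, take a sparse sequence of such $T$. Use only the indices in the intervals $(T/2,T]$, with equal lengths on each, chosen so that $L_T=\log(T/2)$. Otherwise, delete finitely many arcs and put $L'_n=\min(L'_{n-1}+\ell_n,\log n)$. Then either $L'_n=\log n$ infinitely often, or $L_n-L_n'$ is eventually constant.

We may also set $\ell_m=0$ outside the blocks $B_j$. Since the first level is arbitrary, it suffices to show that $\bigcup_mA_m=\bT$ almost surely.

\subsection*{Poisson arcs}
For each $m$ in a finite set, throw a Poisson number, with mean $1$, of independent uniform arcs of length $\ell_m$. Let $F$ be the uncovered set. For a closed arc $J$ with $|J|\le1/4$,
\begin{equation}\label{kahane}
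\bP(F\cap J\ne\emptyset)\le2|J|\Big(\int_0^{|J|}\exp\Big(\sum_m(\ell_m-t)_+\Big)dt\Big)^{-1}.
\end{equation}
We recall the argument of Janson and Kahane \cite{Ka2}. If $y$ is the first point of $F\cap J$, the arcs beginning after $y$ are still Poisson. So $y+t\in F$ with probability $\exp(-\sum\min(\ell_m,t))$ for $0\le t\le|J|$. Compare this with the expected measure $2|J|\exp(-\sum\ell_m)$ of $F$ in an arc of length $2|J|$.

Let $T\to\infty$ through the record times of $\sum_{2\le n\le T}\big(n^{-2}e^{L_n}-1/(n\log^2n)\big)$. Let $F_j$ be the set missed by the Poisson arcs with indices $m\le T$ in $B_j,B_{j+1},\dots$, taken independent of $x$. Suppose $B_j$ has level $N\le T$. For $F_{j+1}$, the exponent in \eqref{kahane} is at least $L_n-S_{j+1}-nt$ for every $n\le T$. When $|J|=1/N$, the integral is therefore
\[
\gg e^{-S_j}\Big(\sum_{N\le n<T}n^{-2}e^{L_n}+e^{L_T}/T\Big)\gg e^{-S_j}(\log N)^{-2},
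\]
by the choice of $T$. Thus
\begin{equation}\label{pois}
\bP(F_{j+1}\cap J\ne\emptyset)\ll e^{S_j}(\log N)^2/N.
\end{equation}
The same computation and \eqref{shepp} give $\bP(F_j\ne\emptyset)\to0$ for each fixed $j$.

\subsection*{Replacing the blocks}
Let $U_j$ be the set missed by the $A_m$ with $m\le T$ in $B_1,\dots,B_{j-1}$, and put $P_j=\bP(U_j\cap F_j\ne\emptyset)$. The probability that $\bigcup_{m\le T}A_m\ne\bT$ is at most $P_1+\sum_j(P_{j+1}-P_j)_+$. Each term tends to $0$ as $T\to\infty$. By dominated convergence, it is enough to find a summable majorant independent of $T$.

Condition on $\cF_j$ and $F_{j+1}$, and suppose that $K=U_j\cap F_{j+1}$ is nonempty. Let $\pi_m$ be the probability that a uniform arc of length $\ell_m$ contains $K$. The Poisson arcs of $B_j$ cover $K$ with probability at most $\min(a_j,\sum\pi_m+a_j^2)$. The term $a_j^2$ accounts for one arc containing a chosen point of $K$ and another containing a chosen point left over by the first. Put
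\[
z_j(\delta)=\sum_{m\ne n\in B_j}\bP_j(\|q_mx-\delta\|\le\lb,\ \|q_nx-\delta\|\le\lb),\qquad z^N=\sum_{B_j\text{ of level }N}z_j\le2Z_N.
\]
By Bonferroni's inequality, the $A_m$ of $B_j$ cover $K$ with probability at least $\sum\pi_m-z_j(\delta)-N^{-5}$, for any $\delta$ within $1/N$ of $K$.

Cut $\bT$ into $N$ equal arcs. Any of them that meets $K$ is contained in $U_j^-$, the analogue of $U_j$ for the lengths $(\ell_m-2/N)_+$. By \eqref{pois}, for any set $X_N$,
\begin{equation}\label{swap}
P_{j+1}-P_j\ll a_j^2+N^{-5}+a_j\lambda(X_N)+(\log N)^2e^{S_j}\int_{x\notin X_N}\int_{U_j^-}\min(a_j,z_j)\,d\delta\,dx.
\end{equation}
Put $\theta=\eps_1/4$. We choose $X_N$ with $\lambda(X_N)\ll e^{-(\log\log N)^2}$ so that the following hold for $x\notin X_N$.
\begin{itemize}
\item[(i)] The set $D=\{\delta:z^N>4N^{-\eps_1}\}$ has measure at most $2N^{2\eps-1}$.
\item[(ii)] $D\cap U_j^-=\emptyset$ whenever $B_j$ has level $N$ and $S_j>\frac12\log N$.
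\item[(iii)] For each level $M\in[N^\theta,N)$, the set $D_M=\{\delta:z^M>4M^{-\theta/C_0}\}$ has measure at most $2M^{2\theta-1}$.
\end{itemize}
Here (i) and (iii) come from Proposition \ref{structure}. For (ii), apply Proposition \ref{lines} to the shortened arcs preceding the first such block. By \eqref{norm}, those of level at least $N^{1/5}$ have mass at least $\frac3{10}\log N-O(1)$.

The first three terms of \eqref{swap} are summable. By (i) and (ii), the points of $D$ contribute $O(N^{2\eps-1/2}\log^3N)$ to the sum of the last term over level $N$.

For the other points we claim that
\begin{equation}\label{first}
\int_{x\notin X_N}\lambda(U_j^-\setminus D)\,dx\ll N^{2\theta}e^{-S_j}.
\end{equation}
The shortened arcs of a block $B_i$ of level $M$ miss $\delta$ with $\bP_i$-probability at most $\exp(-a_i+z_i(\delta)+2|B_i|/N+M^{-5})$. Dividing the indicators of these events by their bounds and multiplying gives a supermartingale. Classify $\delta\notin D$ by the last level $M\in[N^\theta,N)$ with $\delta\in D_M$. After that level, the $z_i(\delta)$ have bounded sum. Start the supermartingale there, on the event $\{\delta\in D_M,\ \lambda(D_M)\le2M^{2\theta-1}\}$, which is determined by then. This class contributes $\ll M^{2\theta-1}e^{L_{2M}-S_j}\ll M^{2\theta}e^{-S_j}$. In the same way, the points with no such $M$ contribute $O(N^\theta e^{-S_j})$. This proves \eqref{first}.

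Group the blocks of level $N$ into $O(\log N)$ runs of mass at most $1$. Use \eqref{first} at the start of each run, together with $z^N\le4N^{-\eps_1}$. The points outside $D$ then contribute $O(N^{-\eps_1/2}\log^3N)$ on level $N$. All these bounds are summable over powers of two. \qed

\section{The non-covering case}\label{s6}

Suppose that the series in \eqref{shepp} converges. Then $L_n\le\log n$ and $\ell_n\le(\log n)/n$ for large $n$. By monotonicity, the kernel $K(t)=\exp\sum_m(\ell_m-\|t\|)_+$ equals $e^{L_n-n\|t\|}$ for some $n\ge0$. Hence $K(t)\ll1/\|t\|$. Also $K(t)\ll\|t\|\sum_{n\ge0}e^{L_n-n\|t\|}$, so $K$ is integrable.

Let $x$ be uniform in a dyadic interval $I_0$. We use only the levels in $[N_0,T]$, where $N_0$ is large in terms of $I_0$. Implied constants do not depend on $I_0$, $N_0$ or $T$. Let $S$ be the mass of the blocks in these levels.

\subsection*{Tilted measures}
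For $i=1,2$ and $\mathbf d\in\bT^i$, let $E_j$ be the event that the arcs of $B_j$ miss all coordinates of $\mathbf d$. Put $Y(\mathbf d)=\prod_j\Id_{E_j}/\bP_j(E_j)$. This is the density of a probability measure $\bQ_i$ on $I_0\times\bT^i$ under which $\mathbf d$ is uniform.

\begin{lemma}\label{strip}
For $\xi\in\bR$, $\mathbf w\in\bZ^i\setminus\{0\}$ and $\rho\ge N^{-2}$, we have
$\bQ_i(\|\xi x-\mathbf w\cdot\mathbf d\|\le\rho)\ll\rho(\log N)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $j$ be the first index with $|\xi|\sigma_{B_j}\le\rho$, if there is one. For fixed $\mathbf d$, enlarge the event to a union of atoms of $\cF_j$; this at most doubles $\rho$. The factors of $Y$ from $j$ on then integrate to $1$.

Consider the blocks with $\rho<|\xi|\sigma_B<1$, together with the last block with $|\xi|\sigma_B\ge1$. By \eqref{sep}, all but two of them have level $(\log N)^{O(1)}$. Their mass is thus $O(\log\log N)$, and their factors have product at most $(\log N)^{O(1)}$. On each atom belonging to that last block, the event has probability $O(\rho)$, and the earlier factors integrate to $1$. If there is no such block, integrate over $\mathbf d$ instead.
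\end{proof}

\subsection*{Removing bad points}
Put $\epsilon=\kappa/10$. Call an edge of level $N$ \emph{active} at $(x,\delta,\delta')$ if $\|\xi_ex-v\delta+u\delta'\|\le h_eN^{\epsilon-1}$. Call it \emph{low} if $h_e\le N^\epsilon$, and give it the weight $\lb/h_e$. The total weight is at most $N^{o(1)}$. By Lemma \ref{overlap},
\begin{equation}\label{cross}
y^N(\delta,\delta'):=\sum_{B_j\text{ of level }N}\ \sum_{m\ne n\in B_j}\bP_j(\delta\in A_m,\ \delta'\in A_n)\le\sum_{\text{active}}\min\Big(\frac{\ell_m}u,\frac{\ell_n}v\Big)+O(N^{-\epsilon/2}).
\end{equation}
Call $\delta$ \emph{bad} at level $N$ if one of the following holds.
\begin{itemize}
\item[(a)] It lies in a discarded arc of level $N$.
\item[(b)] For some $\delta'$, the active edges that are not low have weight above $N^{-\epsilon/4}$.
\item[(c)] For some $\delta'$, the active low edges, apart from those with the heaviest label, have weight above $N^{-\epsilon}$.
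\item[(d)] For some $\delta'$ with $\|\delta-\delta'\|\le N^{-1/4}$, the active low edges have weight above $N^{-\epsilon}$.
\end{itemize}
We bound the $\bQ_1$-probabilities of these events by Lemma \ref{strip} and Markov's inequality. For (a) we get $N^{-\kappa/2+o(1)}$.

For (b), restrict to $U\le h_e<2U$, where $U\ge N^\epsilon/2$. By Cauchy--Schwarz, the square of the active weight is at most $2\lb^2/U$ times the number of pairs of active edges with the same $u$. By \eqref{gcd2}, at most $N^{2+o(1)}$ pairs of edges have the same label, and at most $UN^{2+o(1)}$ have the same $u$. An active pair with the same $u$ and with $v\ne v'$ forces $\|(\xi_e-\xi_{e'})x-(v-v')\delta\|\le4N^{\epsilon-\kappa}$. So the supremum over $\delta'$ of the squared weight has expectation at most $N^{-\epsilon+o(1)}$, and (b) has probability at most $N^{-\epsilon/2+o(1)}$.

For (c), two active low edges with different labels force
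\[
\|(u'\xi_e-u\xi_{e'})x-(u'v-uv')\delta\|\le2N^{3\epsilon-1}.
\]
On (c) such pairs have product weight above $N^{-2\epsilon}$, so (c) has probability at most $N^{5\epsilon-1+o(1)}$.

For (d), an active low edge forces $\|\xi_ex-w_e\delta\|\le2N^{\epsilon-1/4}$, which gives the bound $N^{2\epsilon-1/4+o(1)}$.

\subsection*{Proof of Theorem \ref{thm1}, necessity}
Let $V=V(x)$ be the set of points that are missed by all the blocks and are bad at no level. For large $N_0$ we have $\bQ_1(\delta\in V)\ge1/2$. Since $Y(\delta)\ll e^S$, it follows that $\bE\lambda(V)\gg e^{-S}$.

Let $R_N$ be the event that $\|\delta-\delta'\|>N^{-1/4}$ and that the active low edges of level $N$ have weight above $N^{-\epsilon}$. By Lemma \ref{strip}, $\bQ_2(R_N)\le N^{3\epsilon-1+o(1)}$. Edges with a common label have distinct first indices and distinct second indices, and $\max(u,v)\ge2$. So one label contributes at most half the mass of the level to \eqref{cross}. For $\delta\in V$ and any $\delta'$, this gives
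\[
y^N(\delta,\delta')\le O(N^{-\epsilon/4})+\tfrac12\Id_{R_N}\sum_{N\le m<2N}\ell_m.
\]
In particular, $\sum_Ny^N(\delta,\delta)\ll1$. For $\delta,\delta'\in V$, Bonferroni's inequality and the bound $L_{2N}\le\log2N$ now yield
\[
\frac1{Y(\delta,\delta')}\ll e^{-2S}K(\delta-\delta')\exp\Big(\sum_Ny^N(\delta,\delta')\Big)\ll e^{-2S}K(\delta-\delta')\Big(1+\sum_NN^{1/2}\Id_{R_N}\Big).
\]
Integrate against $\bQ_2$. Since $K\ll N^{1/4}$ on $R_N$,
\[
\bE\lambda(V)^2\ll e^{-2S}\Big(\int K+\sum_NN^{3\epsilon-1/4+o(1)}\Big)\ll e^{-2S}.
\]
Hence $V\ne\emptyset$ with probability at least some fixed $c_2>0$. Let $T\to\infty$ and use compactness. For a proportion at least $c_2$ of the $x\in I_0$, some point is missed by all arcs of index at least $N_0$. As $I_0$ is arbitrary, the Lebesgue density theorem completes the proof. \qed

\section{Beyond the critical exponent}\label{s7}

We build the sequence in cycles. Each cycle has a long phase, in which a short interval is left untouched, and a short phase, in which many arcs meet this interval but mostly overlap. Both phases use integers with unusually few multiples. Write $\theta(\cA)$ for the density of the integers divisible by some element of $\cA$.

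\subsection*{Sets with few multiples}

\begin{lemma}\label{wait}
Let $A$ be large and let $P\le(\log A)^{11}$ be prime. There is a finite set $\cA$ of positive integers $\equiv1\pmod P$ such that $\theta(\cA)\ge1/(2A^2)$ and
\[
|\cA\cap[1,X]|\gg\theta(\cA)P^{-1/50}X\qquad(A^3\le X\le A^{20}).
\]
\end{lemma}

\begin{proof}
Let $y=A^{c_0}$ and $\beta=50/49$. Let $b$ run over the squarefree integers composed of primes $p\le y$, $p\ne P$. Define a multiplicative function by $t(p)=\min(p,\log y/\log p)^{1/2}$, and put $\Sigma=\sum t(b)/b$. We have
\[
\sum_{p\le y}\frac{t(p)\log p}p\ll\log y,\qquad\sum_{p\le y}\Big(\frac{t(p)}{p^2}+\frac{t(p)^{1-\beta}}p\Big)\ll1.
\]
By the first bound and Markov's inequality, the $b\le A$ carry half of $\Sigma$ if $c_0$ is a small absolute constant. Write $\bE$ for the mean value over integers $n$. By the second bound,
\[
\bE\Big(\sum_{b\mid n}t(b)^\beta\Big)^{1/\beta}\le\prod_{p\le y,\ p\ne P}\Big(1+\frac{t(p)-1+t(p)^{1-\beta}}p\Big)\ll\frac\Sigma{\log A}.
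\]

For dyadic $T$ let $\cB_T=\{b\le A:T\le t(b)<2T\}$. Let $\cA_T$ consist of the products $bp\equiv1\pmod P$ with $b\in\cB_T$ and $A<p\le A^{20}$. For each $b$, these primes have reciprocal sum $O(1/P)$, by the Siegel--Walfisz theorem. Bound a maximum by an $\ell^\beta$-norm, and apply Jensen's inequality to the divisibility by large primes. This gives
\[
\sum_TT\,\theta(\cA_T)\le2\,\bE\max_{bp\mid n}t(b)\ll\frac{P^{-1/\beta}\Sigma}{\log A}\ll\frac{P^{-1/\beta}}{\log A}\sum_TT\sum_{b\in\cB_T}\frac1b,
\]
where $bp$ runs over $\bigcup_T\cA_T$. So some nonempty $\cA=\cA_T$ has $\theta(\cA)\ll P^{-1/\beta}(\log A)^{-1}\sum_{\cB_T}1/b$. By Siegel--Walfisz again, $|\cA\cap[1,X]|\gg X(P\log A)^{-1}\sum_{\cB_T}1/b$, and $\cA$ has an element at most $2A^2$.
\end{proof}

\begin{lemma}\label{window}
Let $\Lambda$ be large and $W=2^{\lfloor\Lambda^2/4\rfloor}$. There are an integer $X\le\exp(2e^{2\Lambda})$ and a nonempty set of integers $\cA'\subset[X,X+X/W]$ with $\theta(\cA')\le e^{-\Lambda/8}|\cA'|/X$.
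\end{lemma}

\begin{proof}
Consider only the primes up to $\exp(e^\Lambda)$, whose reciprocal sum is $\Lambda+O(1)$. Put $g=\lceil e^\Lambda\rceil$ and $r=\lfloor\Lambda/2\rfloor$. Let $\Sigma$ be the reciprocal sum of the products of $g$ distinct primes. By the pigeonhole principle, the products in some interval $[X,X+X/W]$ have reciprocal sum $\gg\Sigma/(We^{2\Lambda})$. Let them form $\cA'$.

The integers with at least $g+r$ distinct prime factors have density at most $\Sigma(2\Lambda/g)^r\le\Sigma e^{-\Lambda^2/3}$. For $a\in\cA'$, the multiples of $a$ with fewer than $r$ further prime factors have density at most
\[
\frac{2^r}a\prod_{p\nmid a}\Big(1-\frac1{2p}\Big)\le\frac{e^{-\Lambda/7}}a,
\]
since $\sum_{p\mid a}1/p\ll\log\Lambda$. Adding these bounds proves the lemma.
\end{proof}

\subsection*{One cycle}
The cycles are indexed by large $i$. In cycle $i$ put $\Lambda=\sqrt i$, $K_i=\Lambda^{0.6}$ and $W_i=2^{\lfloor\Lambda^2/4\rfloor}$. Let $A_s=\exp((3/2)^s\Lambda)$ for $0\le s\le s^*$, where $s^*\ll\Lambda$ is least with $\log A_{s^*}\ge e^{3\Lambda}$. Starting from $w=1$ and $r=1/W$ before the first cycle, define
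\[
D=\lfloor A_0^{-24}/r_{i-1}\rfloor,\qquad w_i=A_{s^*}^{-36}/D,\qquad r_i=w_i/W_i.
\]

A \emph{pattern} $(\cA,P,C,\epsilon)$ has its own variable $y$, and all patterns of the cycle share two variables $z_0,z$. The pattern consists of the open arcs with
\begin{equation}\label{pattern}
\text{center }\ z_0-\frac{y+cz}a,\qquad\text{radius }\ \frac\epsilon{aD}\qquad(a\in\cA\cap[1,C],\ \ 1\le c\le CD,\ \ P\mid c).
\end{equation}

\emph{Long phase.} For each $s$, take $\lceil\Lambda^{0.85}\rceil$ patterns. Each has its own prime $P\in[\Lambda^{10},2\Lambda^{10}]$, used only once in the cycle. Its set $\cA$ comes from Lemma \ref{wait} with $A=A_s$, and $C=\lceil A_s^{20}\rceil$, $\epsilon=P/(24C\theta(\cA))$. Omit the arcs of radius less than $w_i$. If $A_s^{-36}\le rD\le A_s^{-24}$, then $A_s^3\le\epsilon/(rD)\le A_s^{20}$, so each of these patterns has $\gg\Lambda^{-1/5}/r$ arcs of radius at least $r$.

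\emph{Short phase.} For each $\rho=2^{-l}w_iD$ with $1\le2^l\le W_i$, take $\lceil K_i/(\rho X|\cA'|)\rceil$ patterns $(\cA',1,2X,2X\rho)$, with $\cA'$ and $X$ from Lemma \ref{window}. Together they have at least $2K_iD/\rho$ arcs of radius at least $\rho/D$.

All radii in cycle $i$ are thus at least $r_i$. Since $A_{s+1}^{24}=A_s^{36}$,
\begin{equation}\label{count}
\text{for $r_i\le r\le r_{i-1}$, cycle $i$ has at least $K_i/r$ arcs of radius at least $r$.}
\end{equation}
Let $Q$ be a common multiple of all the $a$ in the cycle. For a closed set $E\subset\bT$, let $E'$ be the set of points within $w_i$ of $E$ that lie in no arc of cycle $i$.

\begin{lemma}\label{cycle}
Let $z_0$, $z$ and all the $y$ be independent and uniform in $\bR/Q\bZ$. If $\lambda(E)\ge w_{i-1}/2$, then $\lambda(E')>w_i/2$ with probability $1-O(i^{-4})$.
\end{lemma}

\begin{proof}
Put $\delta_j=z_0-jz$ for $1\le j\le D$, and let $0\le u\le w_i$. The point $\delta_j+u$ lies in the arc \eqref{pattern} exactly when
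\begin{equation}\label{hit}
\operatorname{dist}(y+c'z+au,\ a\bZ)<\epsilon/D,\qquad\text{where }c'=c-aj.
\end{equation}
Here $|c'|\le CD$ and $c'\equiv-j\pmod P$.

In the long phase $au\le\epsilon/D$. So \eqref{hit} puts $y+c'z$ within $2\epsilon/D$ of a multiple of an element of $\cA$. These events, indexed by $|c'|\le CD$, are pairwise independent, and their expected number is at most $12C\epsilon\theta(\cA)=P/2$. By Chebyshev's inequality, fewer than $P$ of them occur, except with probability $2/P$. In that case, for all $j$ in some residue class modulo $P$, the pattern misses $\delta_j+[0,w_i]$. There are $O(\Lambda^{1.85})$ such patterns, and the product of their primes is $\Pi=e^{o(\Lambda^2)}$. By the Chinese remainder theorem, with probability $1-O(\Lambda^{-8})$ the whole long phase misses $\delta_j+[0,w_i]$ for all $j$ in some class modulo $\Pi$.

The $\delta_j$ are pairwise independent and uniform in $\bT$. In each class modulo $\Pi$, the expected number of $j$ with $\delta_j\in E$ is $\gg W_{i-1}/(A_0^{24}\Pi)$. So every class contains such a $j$, except with probability $O(A_0^{24}\Pi^2/W_{i-1})=O(\Lambda^{-8})$.

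In the short phase $|a-X|u\le X\rho/D$. So \eqref{hit} puts $y+c'z+Xu$ within $3X\rho/D$ of a multiple of an element of $\cA'$. For fixed $u$ and one pattern, this happens for some $|c'|\le2XD$ with probability $O(X^2\rho\,\theta(\cA'))$. Since $\rho X|\cA'|\le1$, the sum over all patterns of the short phase is $O(\Lambda^2K_ie^{-\Lambda/8})$. By Markov's inequality, with probability $1-O(\Lambda^{-8})$, more than half of the $u\in[0,w_i]$ avoid \eqref{hit} for every $j$ and every such pattern. The three events together give the lemma.
\end{proof}

\subsection*{Proof of Theorem \ref{thm3}}
We substitute $z_0=Z_0x$, $z=Zx$ and $y=Yx$, where $Z_0$, $Z$ and the $Y$ are multiples of $Q$. The centers become $qx$, with integer frequencies $q=Z_0-(Y+cZ)/a$.

First we choose the direction of the vector $(Z_0,Z,Y,\dots)$, normalized by $Z=1$. Let $B=\exp(O(e^{3\Lambda}))$ bound the number of patterns, all the $C$, and all the $\epsilon^{\pm1}$. For one pattern after another, choose $Y\in(B^{10}D\epsilon,2B^{10}D\epsilon)$ so that all the numbers $Y/a$ are more than $3BD$ apart. Within a pattern this is automatic, and the earlier patterns exclude a set of $Y$ of measure at most $6B^5D$. Take $Z_0=4B^{11}D$.

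The frequencies are then positive, at least $Z/B$ apart, and less than $5B^{11}DZ$. Also $Z_0-q$ is proportional to the radius up to a factor $3$, so an arc with at least four times the radius of another has the smaller frequency. These properties survive scaling and small perturbations. We may therefore use the vector $Q\lfloor R\mathbf v\rfloor$, where $\mathbf v$ is a nearby vector with rationally independent coordinates and $R$ is large.

For each starting cycle $i_0$, put $E_{i_0-1}=\bT$ and $E_i=E_{i-1}'$. Suppose the cycles before $i$ have been fixed. By the Riemann--Lebesgue lemma, as $R\to\infty$,
\[
\int_0^1F(x,\lfloor R\mathbf v\rfloor x)\,dx\to\int_0^1\!\!\int F(x,\mathbf y)\,d\mathbf y\,dx
\]
for every bounded $F$ that is measurable in $x$ and continuous in $\mathbf y$ on the torus. The measure $\lambda(E_i)$ is such a function of $x$ and the new variables. By Lemma \ref{cycle}, we can choose $R$ so that
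\[
\lambda\{x:\lambda(E_{i-1})\ge w_{i-1}/2,\ \lambda(E_i)\le w_i/2\}\ll i^{-4}\qquad\text{for every }i_0\le i.
\]
We also make the new frequencies at least twice as large as all earlier ones.

For a.e.\ $x$ there is then an $i_0$ for which all the $E_i$ are nonempty. Let $\delta$ be a limit point of points chosen from the $E_i$. It lies within $\sum_{i'>i}w_{i'}\le r_i/2$ of each $E_i$. So its distance from every center in a cycle $i\ge i_0$ is at least half the radius.

List all the frequencies as $q_1<q_2<\cdots$. Let $q_n$ belong to cycle $i$ and have radius $r$. If $4r\le r_{i-1}$, then \eqref{count} gives $n\ge K_i/(4r)$. Otherwise $n\ge K_{i-1}/r_{i-1}\ge K_{i-1}/(4r)$. In both cases
\[
\|q_nx-\delta\|\ge\frac{K_{i-1}}{8n}.
\]
Since $\log(r_{i-1}/r_i)\asymp e^{3\sqrt i}$, we have $\log(1/r_i)\asymp\sqrt i\,e^{3\sqrt i}$. Moreover $n\ge1/r_{i-1}\ge D$, and cycle $i$ has at most $B^3D$ arcs. Hence $\log\log n\sim3\sqrt i$ and $B=n^{o(1)}$. The first relation gives $K_{i-1}/8\ge(\log\log n)^{1/2}$ for large $n$. The second gives
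\[
\frac{q_{n+1}}{q_n}\ge1+\frac1{5B^{12}D}\ge1+n^{-1-o(1)},
\]
which completes the proof. \qed

\end{document}
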